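# Distributed Survivable Network Design with Jain's Ratio in Near-Optimal Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The survivable network design problem (SNDP) asks for a cheapest subgraph that contains $r(u,v)\le k$ edge-disjoint paths between every two vertices $u,v$. Its special cases include the minimum spanning tree, the Steiner forest and the minimum-weight $k$-edge-connected spanning subgraph ($k$-ECSS). The benchmark for centralized algorithms is Jain's 2-approximation.

We give a randomized $\mathsf{CONGEST}$ algorithm that computes a $(2+\varepsilon)$-approximation of SNDP in $\widetilde O(kn)$ rounds. This is near-optimal for polylogarithmic $k$, since any finite ratio requires $\widetilde\Omega(n)$ rounds already for $k=1$. For $k$-ECSS, the algorithm takes $\widetilde O(n)$ rounds for every $k$.

We also give sublinear algorithms for instances with $t$ terminals in networks of diameter $D$. If edges may be bought in several copies, we obtain a $(2+\varepsilon)$-approximation in $\widetilde O(D+\sqrt n+t)$ rounds for every $k$, matching the lower bound in all three parameters. If each edge may be bought only once, we solve the cut LP to within $1+\varepsilon$ in $\mathrm{poly}(k)\cdot\widetilde O(D+\sqrt n+t)$ rounds.

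## 1 Introduction and Related Work

Network design asks which links to pay for so that a network meets given connectivity requirements. In the distributed setting, the simplest such problem, the minimum spanning tree, is well understood. Dory and Ghaffari [15] treated the next one, 2-ECSS, and gave a $(5+\varepsilon)$-approximation in $\widetilde O(D+\sqrt n)$ rounds. They asked how close to 2 the ratio can be brought, and what can be done for higher connectivity.

In centralized algorithms, one theorem covers both questions and much more. Jain [21] proved that SNDP, with arbitrary pairwise requirements, has a 2-approximation. His algorithm repeatedly computes an extreme point of a linear program with exponentially many constraints and rounds its large coordinates. It is not clear how to distribute either step. The trivial solution is to collect the graph at one vertex, which can take $\Theta(n^2)$ rounds. For exact solutions this is essentially unavoidable, even for 2-ECSS [3].

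We show that Jain's ratio can be approached at a much lower cost.

### 1.1 The Contributions and the Distributed State of the Art

#### 1.1.1 First Contribution — Jain's Ratio for Arbitrary Requirements

**Distributed state of the art.** Shadeh [29] implemented the primal-dual algorithm of Goemans et al. [19], obtaining an $O(\log k)$-approximation in $O(knD)$ rounds. The following are known for the spanning case:

- a 3-approximation of 2-ECSS in $O(n)$ rounds [6];
- an $O(k\log n)$-approximation of $k$-ECSS in $\widetilde O(kn)$ rounds [14];
- an $O(\log k\log n)$-approximation of $k$-ECSS in $\widetilde O(k(D+k\sqrt n))$ rounds [16].

Collecting a fault-tolerant spanner, as in the streaming algorithms of [10, 22], gives an $O(\log n)$-approximation of SNDP in $\widetilde O(kn)$ rounds. This approach needs a polynomially larger spanner to reach a constant ratio.

General requirements are provably harder than spanning ones. Lenzen and Patt-Shamir [25] showed that any finite approximation takes $\Omega(t/\log n)$ rounds, even for $k=1$ and constant $D$. Here $t$ is the number of terminals, which can be $\Theta(n)$.

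**The first result.**

> **Theorem 1.1.** There is a randomized $\mathsf{CONGEST}$ algorithm that, with high probability, computes a $(2+\varepsilon)$-approximation of SNDP in $\widetilde O(kn/\varepsilon^2)$ rounds. For $k$-ECSS it takes $\widetilde O(n/\varepsilon^2)$ rounds, for every $k$.

For constant $\varepsilon$ and polylogarithmic $k$, the complexity of $(2+\varepsilon)$-approximating SNDP is therefore $\widetilde\Theta(n)$.

#### 1.1.2 Second Contribution — Faster Algorithms with Few Terminals

When there are few terminals, the known lower bound is $\widetilde\Omega(D+\sqrt n+t)$ [13, 25]. For $k=1$, Coupette, Montaseri and Lenzen [12] match it with ratio $2+\varepsilon$. We match it for every $k$ in the standard variant where an edge may be bought repeatedly and every copy is paid for. We call this variant *SNDP with copies*. It coincides with SNDP for $k=1$, so the lower bound applies to it.

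**The second result.**

> **Theorem 1.2.** There is a randomized $\mathsf{CONGEST}$ algorithm that, with high probability, computes a $(2+\varepsilon)$-approximation of SNDP with copies in $\widetilde O((D+\sqrt n+t)/\varepsilon^2)$ rounds.

If all pairs of terminals have the same requirement $k$, the ratio improves to $3/2+\varepsilon$ for $k=2$ and to $1+O(1/k)+\varepsilon$ in general (Corollary 5.4). Without copies, we obtain a fractional solution and an estimate of the optimum in sublinear time.

> **Theorem 1.3.** There is a randomized $\mathsf{CONGEST}$ algorithm that, with high probability, computes a feasible solution to the cut LP of SNDP of cost at most $1+\varepsilon$ times the LP optimum, in $\widetilde O((k/\varepsilon)^6(D+\sqrt n+t))$ rounds. In particular, all vertices learn a $(2+2\varepsilon)$-approximation of the optimal SNDP cost.

**What is not achieved.** These theorems do not give a $(2+\varepsilon)$-approximation of $k$-ECSS in $\widetilde O(D+\sqrt n)$ rounds. For spanning instances our running time is linear, so Theorem 1.1 improves the ratio and the generality of [15, 16] but not their running time. We also do not round the solution of Theorem 1.3 in sublinear time.

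### 1.2 Technical overview

**Approximation reduces to preserving the LP.** We never distribute Jain's algorithm. Instead, we find a sparse subgraph whose cut LP is at most $1+\varepsilon$ times as expensive as that of the whole graph. Every vertex learns this subgraph and runs Jain's algorithm on it.

**Sampling guided by the dual.** The vertices announce a random sample of the edges and solve the LP on the sample. Every unsampled edge that violates the resulting dual solution doubles its sampling weight. This is Clarkson's scheme [11]. The dual can be chosen laminar, so there are few possible sets of violating edges, and a sample of $\widetilde O(kn)$ edges leaves little violating weight.

**The challenge.** Clarkson's analysis guarantees only that *one* edge of the optimum is promoted per iteration, which gives at least linearly many iterations. For matchings, Assadi [2] observed that a sample that is far from optimal promotes a *fraction* of the optimum. That argument does not carry over directly. One unsampled edge can cross many cuts of the dual and account for the entire gap. Moreover, the upper bounds $x_e\le1$ allow the dual variables to be much larger than the edge costs.

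**Our approach.** Every sample contains a fixed *backbone*, in which each other edge has $2k$ disjoint short detours. We add imaginary edges to the sampled LP, priced according to these detours. They leave the LP value unchanged, but they force the dual load of every unsampled edge to be at most $O(\log n)$ times its cost, independently of $k$. A gap of $\varepsilon$ must then be spread over an $\Omega(\varepsilon/\log n)$ fraction of the optimum. Consequently $O(\log^2 n/\varepsilon)$ iterations suffice.

**The faster algorithms.** With copies, splitting-off shows that the LP depends only on the distances between terminals. We run the sampling algorithm on a skeleton graph with $t+\widetilde O(\sqrt n)$ vertices that approximately preserves these distances. To forbid copies, we put prices on the edges using multiplicative weights. We then use the integrality of the requirements to remove the remaining overload.

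### 1.3 Additional Related Work

**Sparsification.** The backbone is the edge-fault-tolerant spanner of Chechik et al. [9], built with the sampling argument of Karger, Klein and Tarjan [23]. Fault-tolerant spanners were used to approximate SNDP in streams [10, 22], and the rerouting in Lemma 4.2 is close to the fractional analysis in [10]. Becker et al. [4] boost a spanner to a $(1+\varepsilon)$-approximation for shortest paths and transshipment. Our use of the backbone is in the same spirit.

**Solving the cut LP.** For $k$-ECSS, there are near-linear-work sequential and parallel LP solvers [7, 24]. They rely on the structure of near-minimum global cuts, which is not available for pairwise requirements. Section 5.3 uses the standard multiplicative weights method [1, 28], followed by a scaling argument based on knapsack-cover inequalities [5].

## 2 Preliminaries

**Model.** The network is a connected simple graph $G=(V,E)$ with $n$ vertices and hop diameter $D$. In each round, $O(\log n)$ bits can be sent over each edge. As usual in $\mathsf{CONGEST}$, local computation is free. Costs $c_e$ are positive integers. The costs, $k$ and $1/\varepsilon$ are bounded by a polynomial in $n$, and $\varepsilon\le1$.

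Each vertex $u$ holds a list of requests $(v,r(u,v))$ with $r(u,v)\in\{1,\dots,k\}$. The endpoints of requests are the *terminals*. They form a nonempty set $T$ of size $t$. We assume that the instance is feasible. At the end, each vertex knows the output on its incident edges.

To *announce* a message is to deliver it to all vertices. Announcing $M$ messages takes $O(D+M)$ rounds, and a global sum takes $O(D)$ rounds.

**Definitions.** For a vertex set $S$, let $f(S)$ be the largest requirement of a pair separated by $S$, or $0$ if there is none. By Menger's theorem, a subgraph is feasible exactly when every $S$ has at least $f(S)$ edges leaving it.

A maximum spanning forest of the request graph contains a heaviest request across every cut, so it determines $f$. The pipelined upcast with cycle elimination of [17] finds and announces such a forest in $O(D+t)$ rounds. We therefore assume that all vertices know $f$. For $k$-ECSS this step is unnecessary.

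For an edge set $A$ on a vertex set containing $T$, the cut LP is

$$\min\Big\{\sum_{e\in A}c_ex_e\ :\ x(\delta_A(S))\ge f(S)\ \text{ for all }S,\quad x\ge0\Big\}.$$

In the *unbounded mode* we denote its value by $\mathrm{LP}_\infty(A)$. In the *bounded mode* we add the constraints $x_e\le1$ and write $\mathrm{LP}_1(A)$. These are lower bounds for SNDP with and without copies, respectively. We omit the subscript in statements that hold in both modes.

We use four known facts.

**Fact 2.1** (Jain [21]). In both modes, an integral solution in $A$ of cost at most $2\,\mathrm{LP}(A)$ can be computed in polynomial time.

**Fact 2.2** ([19, 21]). The function $f$ is symmetric, and for all $S,S'$,
$$f(S)+f(S')\le\max\{f(S\cap S')+f(S\cup S'),\ f(S\setminus S')+f(S'\setminus S)\}.$$

**Fact 2.3** (Mader [26]). Let $s$ be a non-isolated vertex of a multigraph in which all degrees are even. Then some two edges $su,sv$ can be replaced by an edge $uv$ without decreasing the edge-connectivity between any two vertices other than $s$.

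**Fact 2.4** (Chandra et al. [8]). In a simple $\lambda$-edge-connected graph, $M$ messages can be announced in $O((n+M)\log n/\lambda)$ rounds, with high probability.

**Roadmap.** Section 3 describes the sampling algorithm and derives Theorem 1.1. Section 4 contains its analysis. Section 5 proves Theorems 1.2 and 1.3.

## 3 Overview of the first algorithm

### 3.1 Working with virtual graphs

To reuse the algorithm later, we describe it for a simple graph $\Gamma=(U,\mathcal E)$ with $T\subseteq U\subseteq V$ and $N=|U|$. Its edges need not be links of the network. The set $U$ is known to everyone. Each edge has a polynomially bounded positive integer cost and is handled by one of its endpoints, which knows the edge and its cost. We assume that $\mathrm{LP}(\mathcal E)$ is finite.

Let $\kappa=k$ in the bounded mode and $\kappa=1$ in the unbounded mode.

> **Theorem 3.1.** There is a randomized algorithm with $O(\log^2n/\varepsilon)$ steps, each computing one global sum and announcing $\widetilde O(\kappa N/\varepsilon)$ edges, after which, with high probability, all vertices know a set $A\subseteq\mathcal E$ with $\mathrm{LP}(A)\le(1+\varepsilon)\mathrm{LP}(\mathcal E)$.

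### 3.2 The backbone phase

The first phase announces a set $B\subseteq\mathcal E$. For distinct $u,v\in U$, define the *detour price* $\rho(u,v)$ as follows.

- In the unbounded mode, it is the cost of a cheapest $u$–$v$ path in $B$.
- In the bounded mode, it is $1/k$ times the minimum total cost of $2k$ edge-disjoint $u$–$v$ paths in $B$.

The price is infinite if the paths do not exist. All vertices can compute all prices from $B$. With $\sigma=8\lceil\log_2N\rceil$, the backbone satisfies

$$\rho(u,v)\le\sigma c_e\qquad\text{for every }e=uv\in\mathcal E\setminus B.\tag{1}$$

### 3.3 The sampling phase

For nonnegative values $y_S$ on subsets of $U$, the *load* $y(uv)$ is the sum of $y_S$ over the sets $S$ that separate $u$ from $v$. For $B\subseteq A\subseteq\mathcal E$, consider the following program.

$$
\begin{aligned}
\mathrm{Dual}(A):\qquad\max\ &\sum_Sf(S)y_S-\sum_{e\in A}z_e\\
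&y(e)\le c_e+z_e&&\text{for all }e\in A,\\
&y(uv)\le\rho(u,v)&&\text{for all distinct }u,v\in U,\\
&y,z\ge0.
\end{aligned}
$$

In the unbounded mode we fix $z=0$. This is the dual of the cut LP on $A$, extended by one *detour edge* of cost $\rho(u,v)$, without an upper bound, for each pair of finite price.

For a sufficiently large constant $C$, set

$$\gamma=\frac{\varepsilon}{4\sigma},\qquad s=\frac{C(\kappa+\log n)N}{\gamma},\qquad I=\Big\lceil\frac{4\sigma\log_2N}{\varepsilon}\Big\rceil.$$

Every edge starts with weight $w_e=1$. The phase has $I$ iterations.

**One iteration.**

1. Compute $W=\sum_{e\in\mathcal E}w_e$.
2. Announce each edge independently with probability $p_e=\min\{1,sw_e/W\}$. Let $A$ consist of $B$ and the announced edges.
3. Every vertex computes the same optimal solution $(y,z)$ of $\mathrm{Dual}(A)$ with laminar support, using a fixed deterministic rule.
4. Call an edge $e\in\mathcal E\setminus A$ a *violator* if $y(e)>c_e$. Double the weight of every violator.

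The output is the set $A$ with the smallest LP value over all iterations. Steps 3 and 4 need no communication.

### 3.4 Conclusion

*Proof of Theorem 1.1.* Apply Theorem 3.1 to $\Gamma=G$ in the bounded mode, with accuracy $\varepsilon/2$. Every vertex then runs the same deterministic implementation of Fact 2.1 on $A$. The result is feasible and costs at most $(2+\varepsilon)\mathrm{LP}_1(E)$.

Each step takes $O(D)+\widetilde O(kn/\varepsilon)$ rounds, for a total of $\widetilde O(kn/\varepsilon^2)$. In a feasible $k$-ECSS instance the network is $k$-edge-connected. By Fact 2.4, each step then takes $\widetilde O(n/\varepsilon)$ rounds. ∎

## 4 The first algorithm: full details and proofs

### 4.1 The backbone phase

**Lemma 4.1.** With high probability, a set $B$ satisfying (1) can be computed in $O(\log n)$ steps, each computing one global sum and announcing $\widetilde O(\kappa N)$ edges.

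*Proof.* Let $g=2\lceil\log_2N\rceil$. Let $b=2k$ in the bounded mode and $b=1$ in the unbounded mode. Split the edges into $J=O(\log n)$ cost classes $[2^j,2^{j+1})$. For each class, keep $b$ disjoint, initially empty edge sets, called *layers*. The set $B$ is the union of all layers.

An edge $uv\notin B$ is *open* if some layer of its class contains no $u$–$v$ path with at most $g$ edges. To *insert* an open edge is to add it to the first such layer. An edge that is not open never becomes open again.

Every cycle in a layer has more than $g$ edges. A graph on $N$ vertices with at least $2N$ edges has a subgraph of minimum degree at least 3, and hence a cycle with at most $g$ edges. So each layer has fewer than $2N$ edges, and there are at most $d=2NbJ$ insertions in total.

In one step, count the number $M$ of open edges and announce each of them independently with probability $p=\min\{1,2d/M\}$. With high probability, $O(d+\log n)$ edges are announced. All vertices scan these edges in order of identifier and insert those that are still open at their turn.

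To analyze a step, reveal the coins of all $M$ edges in the same order. Call an edge *eligible* if it is open at its turn. This depends only on earlier coins, so each eligible edge is inserted with probability $p$. The expected number of eligible edges is therefore at most $d/p$. Every edge that is open after the step was eligible.

If $p<1$, the expected number of open edges after the step is thus at most $M/2$. If $p=1$, none remains. By Markov's inequality, no edge is open after $O(\log n)$ steps, with high probability.

At that point each edge $e=uv\notin B$ has a $u$–$v$ path of cost at most $2gc_e$ in each of $b$ disjoint layers. In both modes this gives $\rho(u,v)\le4gc_e=\sigma c_e$. ∎

### 4.2 The dual of a sample

The next lemma is the reason for using $2k$ detours.

**Lemma 4.2.** For $B\subseteq A\subseteq\mathcal E$, the value $\mathrm{LP}(A)$ is finite and equals the optimum of $\mathrm{Dual}(A)$.

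*Proof.* Consider a feasible solution of the extended LP, with values $x$ on $A$ and $\xi$ on the detour edges. One exists: take a feasible solution on $\mathcal E$ and, using (1), move the value of each edge outside $A$ to its detour edge. We turn $(x,\xi)$ into a feasible solution on $A$ of no greater cost. The lemma then follows from LP duality.

In the unbounded mode, add $\xi_{uv}$ to every edge of the path defining $\rho(u,v)$.

In the bounded mode, add $\xi_{uv}/k$ to every edge of the $2k$ paths defining $\rho(u,v)$. Do this for all pairs, and then truncate all values at 1. Call the result $x'$. Its cost is at most that of $(x,\xi)$.

Fix a set $S$, and let $Q=\{e\in\delta_A(S):x'_e=1\}$. If $|Q|\ge k$, the constraint of $S$ holds. Suppose that $|Q|<k$, and let $S$ separate a pair $u,v$ of finite price. Each of its $2k$ edge-disjoint paths crosses $S$, so at least $k$ of them do so on an edge outside $Q$. These edges were not truncated, and together they received at least $\xi_{uv}$ from this pair. Also $x'_e\ge x_e$ on $Q$. Hence

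$$x'(\delta_A(S))\ \ge\ x(\delta_A(S))+\sum_{uv\text{ separated by }S}\xi_{uv}\ \ge\ f(S).\qquad∎$$

**Lemma 4.3.** $\mathrm{Dual}(A)$ has an optimal solution with laminar support. In every optimal solution, at most $\kappa N$ edges $e\in A$ satisfy $y(e)>c_e$.

*Proof.* Among the optimal solutions, choose one minimizing $\sum_Sy_S|S||U\setminus S|$. Suppose that two sets $S,S'$ in its support cross, meaning that all four regions they define are nonempty. Decrease $y_S$ and $y_{S'}$ by a small amount, and increase by the same amount the two sets attaining the maximum in Fact 2.2. No load increases, and the objective does not decrease. The minimized quantity strictly decreases, a contradiction.

Thus no two sets of the support cross. Replace every set containing a fixed vertex by its complement. This makes the support laminar and changes neither the loads nor the objective.

In the unbounded mode, no edge of $A$ has $y(e)>c_e$. In the bounded mode, let $x$ be optimal for $\mathrm{LP}_1(A)$. By Lemma 4.2 it is also optimal for the extended LP. If $y(e)>c_e$, then $z_e>0$, so $x_e=1$ by complementary slackness.

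Let $Q=\{e:x_e=1\}$. Costs are positive, so each edge of $Q$ lies in a cut with $x(\delta_A(S))=f(S)\le k$. Such a cut contains at most $k$ edges of $Q$. Repeatedly choose a remaining edge of $Q$ and delete all remaining edges of $Q$ in its cut. Each deletion removes at most $k$ edges and increases the number of connected components. Therefore $|Q|\le k(N-1)$. ∎

### 4.3 The sampling phase

We first bound the weight of the violators from above. We then show that a poor sample has many violators in an optimal solution.

**Lemma 4.4.** In each iteration, with high probability, the violators have total weight at most $\gamma W$.

*Proof.* Condition on the previous iterations. Let $\mathcal F$ be the family of all sets $\{e\in\mathcal E:y(e)>c_e\}$, where $y$ ranges over nonnegative vectors with laminar support.

A laminar family on $U$ has at most $2N$ members, and there are $N^{O(N)}$ such families. For a fixed family, the edge set is determined by the position of $y$ relative to at most $N^2$ hyperplanes in a space of dimension at most $2N$. This leaves $N^{O(N)}$ possibilities. Hence $|\mathcal F|\le N^{O(N)}$.

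For $F\in\mathcal F$, put $F^\circ=\{e\in F:p_e<1\}$. If $w(F^\circ)>\gamma W$, then the expected number of announced edges in $F^\circ$ exceeds $\gamma s=C(\kappa+\log n)N$. By a Chernoff bound, the probability that at most $\kappa N$ of them are announced is at most $e^{-\gamma s/8}$. For large enough $C$, a union bound shows that, with high probability, this happens for no such $F$.

Now let $F$ be the member of $\mathcal F$ defined by the computed dual solution. By Lemma 4.3, at most $\kappa N$ of its edges were announced. Therefore $w(F^\circ)\le\gamma W$. Every violator lies in $F^\circ$, because it belongs to $F$ and was not announced. ∎

Fix an optimal solution $x^*$ on $\mathcal E$, and let $L=\mathrm{LP}(\mathcal E)>0$. Define a probability distribution on $\mathcal E$ by $\mu(e)=c_ex^*_e/L$.

**Lemma 4.5.** If $\mathrm{LP}(A)>(1+\varepsilon)L$ in some iteration, then its set $X$ of violators satisfies $\mu(X)>\varepsilon/\sigma$.

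*Proof.* Write $a^+=\max\{a,0\}$. Since $x^*$ is feasible,

$$\sum_Sf(S)y_S\ \le\ \sum_{e\in\mathcal E}x^*_e\,y(e)\ \le\ L+\sum_{e\in\mathcal E}x^*_e\,(y(e)-c_e)^+.$$

An edge $e\in A$ contributes at most $z_e$ to the last sum. In the bounded mode this is because $x^*_e\le1$, and in the unbounded mode its contribution is zero.

An edge outside $A$ contributes only if it is a violator. In that case the detour constraint and (1) give $y(e)\le\sigma c_e$. Using Lemma 4.2,

$$\mathrm{LP}(A)=\sum_Sf(S)y_S-\sum_{e\in A}z_e\ \le\ L+\sigma L\,\mu(X).\qquad∎$$

*Proof of Theorem 3.1.* Assume the high-probability events of Lemmas 4.1 and 4.4. The total weight grows by a factor of at most $1+\gamma$ per iteration. It is therefore always at most $N^2e^{\gamma I}=N^{O(1)}$ and fits in one message. At the end, every edge satisfies

$$\log_2w_e\ \le\ 2\log_2N+\gamma I\log_2e\ \le\ 2\log_2N+0.37\,I\varepsilon/\sigma.$$

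Suppose that $\mathrm{LP}(A)>(1+\varepsilon)L$ in all iterations. The number of times $e$ was a violator is $\log_2w_e$, so Lemma 4.5 gives

$$\sum_e\mu(e)\log_2w_e>I\varepsilon/\sigma.$$

Together these imply $0.63\,I\varepsilon/\sigma<2\log_2N$. This contradicts $I\varepsilon/\sigma\ge4\log_2N$, so some iteration finds the required set.

Finally, $I=O(\log^2n/\varepsilon)$, and each iteration announces $O(s)=\widetilde O(\kappa N/\varepsilon)$ edges with high probability. ∎

## 5 Faster Algorithms via Skeleton Graphs

### 5.1 High-Level Outline

In the unbounded mode, the cost of Theorem 3.1 is nearly linear in $N$ and independent of $k$. We apply it to a virtual graph with $N=t+\widetilde O(\sqrt n)$ vertices. This graph may be dense, but only the sampled edges are ever announced. Section 5.2 shows that it preserves the LP. Section 5.3 derives Theorem 1.2 and then uses the fractional version of that algorithm to handle the bounded mode.

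### 5.2 Basic Tools

We will repeatedly use one observation. Suppose that each edge of a virtual graph is represented by a path in an actual graph, and that we add the value of each virtual edge to all edges of its path. Then a feasible unbounded solution remains feasible, since a path crosses every cut that separates its endpoints. We call this operation *routing*.

The first tool is due to Goemans and Bertsimas [18]. We include the short proof.

**Lemma 5.1.** The unbounded LP of a graph has the same value as the unbounded LP of the complete graph on $T$ with shortest-path distances as costs.

*Proof.* Routing along shortest paths gives one inequality.

For the other, take a rational optimal solution $x$ in the graph and an integer $M$ such that all $Mx_e$ are even integers. The multigraph with $Mx_e$ copies of each edge $e$ has even degrees. It contains $Mr(u,v)$ edge-disjoint paths for each request.

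Apply Fact 2.3 repeatedly, discarding loops, until all non-terminals are isolated. Degrees stay even, and connectivities between terminals are preserved. Each remaining edge represents a walk, and different edges use disjoint sets of original edge copies. Dividing the multiplicities by $M$ gives a feasible solution on $T$ whose shortest-path cost is at most the cost of $x$. ∎

The second tool is Nanongkai's skeleton construction [27].

**Lemma 5.2.** In $\widetilde O(D+t+\sqrt n/\varepsilon)$ rounds, one can construct a virtual graph $\Gamma=(U,\mathcal E)$ with $T\subseteq U$ and $|U|=t+\widetilde O(\sqrt n)$. With high probability it has the following properties.

1. Each virtual edge is known to its endpoints and is represented by a path in $G$ of no greater cost.
2. Distances between terminals in $\Gamma$ are at most $1+\varepsilon$ times their distances in $G$.
3. Any publicly known assignment of $O(\log n)$-bit fixed-point values to the virtual edges can be routed within the same number of rounds.

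*Proof.* Assume that $1/\varepsilon$ is an integer, and let $h=\lceil\sqrt n\rceil$. Form $U$ from $T$ by adding each vertex independently with probability $\min\{1,\Theta(\log n/h)\}$, and announce $U$.

For each of the $O(\log n)$ distance scales $i$, define the integer lengths
$$c^i_e=\Big\lceil\frac{hc_e}{\varepsilon2^i}\Big\rceil.$$
From each vertex of $U$, compute a shortest-path tree for these lengths, up to distance $H=h+2h/\varepsilon$. One such search takes $H+1$ time steps: a vertex at distance $a$ informs its neighbors once, at time $a$.

There are $K=O(|U|\log n)$ searches. Delay each by an independent uniform number of time steps in $\{1,\dots,K\}$. With high probability, each vertex is active in $O(\log n)$ searches per time step. All searches therefore finish in $\widetilde O(|U|+H)$ rounds.

Join $u,v\in U$ if they find each other at some scale. The cost of this edge is the minimum, over those scales $i$, of $\varepsilon2^i/h$ times their $c^i$-distance. Represent the edge by the corresponding path in the search tree of the endpoint with the smaller identifier. Property 1 holds because lengths were rounded up. Multiplying all virtual costs by $h/\varepsilon$ makes them polynomially bounded integers.

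A path with at most $h$ edges and cost in $[2^i,2^{i+1})$ has $c^i$-length at most $H$. Rounding increases its cost by at most $\varepsilon2^i$. Fix one shortest path for each pair of terminals. With high probability, every $h$ consecutive vertices on these paths include a vertex of $U$. Splitting the paths at those vertices proves property 2.

For property 3, run the searches in reverse. A vertex at distance $a$ sends its parent, at time $H-a$, the total value of the paths that end in its subtree. The same scheduling bound applies. ∎

### 5.3 Key Subroutines

**Lemma 5.3.** In $\widetilde O((D+\sqrt n+t)/\varepsilon^2)$ rounds, with high probability, all vertices can learn a set $A$ of skeleton edges with $\mathrm{LP}_\infty(A)\le(1+\varepsilon)\mathrm{LP}_\infty(E)$. Within the same bound, one can compute a feasible unbounded solution $x$ on $G$ with $x\le k$ and cost at most $(1+\varepsilon)\mathrm{LP}_\infty(E)$.

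*Proof.* Lemmas 5.1 and 5.2 give $\mathrm{LP}_\infty(\mathcal E)\le(1+\varepsilon)\mathrm{LP}_\infty(E)$. Apply Theorem 3.1 to the skeleton in the unbounded mode. Each of its $\widetilde O(1/\varepsilon)$ steps takes $\widetilde O(D+(\sqrt n+t)/\varepsilon)$ rounds.

For the second statement, all vertices compute the same optimal solution on $A$. They round its values up to multiples of a sufficiently small $1/\mathrm{poly}(n)$. This adds at most $\varepsilon\le\varepsilon\,\mathrm{LP}_\infty(E)$ to the cost. Route the solution and truncate all values at $k$, which preserves feasibility. Dividing $\varepsilon$ by a constant gives both claims. ∎

*Proof of Theorem 1.2.* Compute $A$ by Lemma 5.3, with accuracy $\varepsilon/2$. Every vertex applies Fact 2.1 to $A$. Truncate the multiplicities at $k$ and route the result. This gives a feasible integral solution of cost at most $(2+\varepsilon)\mathrm{LP}_\infty(E)$. ∎

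Any other rounding theorem for the cut LP can replace Fact 2.1.

**Corollary 5.4.** Suppose that all pairs of terminals have requirement $k$ and copies are allowed. Within the time of Theorem 1.2, one can obtain ratio $3/2+\varepsilon$ for $k=2$, and ratio $1+O(1/k)+\varepsilon$ for every $k$.

*Proof.* By Lemma 5.1, the shortest-path metric that $A$ induces on $T$ has LP value $\mathrm{LP}_\infty(A)$. On this metric the instance is a spanning one. For $k=2$, the Christofides–Serdyukov tour costs at most $3/2$ times the LP value [18, 30]. For general $k$, Hershkowitz, Klein and Zenklusen [20] find a $k$-edge-connected multigraph of cost at most $1+O(1/k)$ times the LP value. Route the resulting edges in $A$ and then in $G$, and rescale $\varepsilon$. ∎

We now restore the constraints $x_e\le1$. It is enough to satisfy them approximately.

**Lemma 5.5.** Suppose that $x$ satisfies all cut constraints and $0\le x_e\le1+\eta$ for all $e$, where $k\eta<1$. Then
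$$x'_e=\min\Big\{1,\frac{x_e}{1-k\eta}\Big\}$$
is feasible in the bounded mode.

*Proof.* Fix $S$, and let $j$ be the number of edges of $\delta(S)$ with $x'_e=1$. If $j\ge f(S)$, we are done. Otherwise $f(S)-j\ge1$ and $j<k$. The remaining edges of the cut then have total $x$-value at least

$$f(S)-j(1+\eta)\ \ge\ (f(S)-j)-k\eta\ \ge\ (f(S)-j)(1-k\eta).$$

They are not truncated, so their total $x'$-value is at least $f(S)-j$. ∎

*Proof of Theorem 1.3.* Let $\delta=\varepsilon/(60k)$ and $m=|E|$. We try all powers $\Lambda$ of $1+\delta$ between $1$ and $2\sum_ec_e$. Call a guess *correct* if $\mathrm{LP}_1(E)\le\Lambda\le(1+\delta)\mathrm{LP}_1(E)$. At least one guess is correct.

**The iterations.** For a fixed guess, define $a_0(x)=c\cdot x/\Lambda$ and $a_e(x)=x_e$ for $e\in E$. Keep a weight $q_i$, initially 1, for each $i\in\{0\}\cup E$. Put
$$\omega=2/\delta,\qquad R=\lceil\omega\ln(m+1)/\delta^2\rceil.$$
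Repeat the following $R$ times.

1. Compute a value $Z$ with $\sum_iq_i\le Z\le(1+\delta)\sum_iq_i$, by a global sum of $O(\log n)$-bit floating-point numbers rounded upwards.
2. Give each edge the length
$$\ell_e=\Big(\frac{q_0}{Z}+\delta\Big)\frac{c_e}{\Lambda}+\frac{q_e}{Z}.$$
3. Apply Lemma 5.3 to these lengths with accuracy $\delta$, obtaining $x$. The lengths lie between $1/\mathrm{poly}(n)$ and $\mathrm{poly}(n)$, so they can first be scaled and rounded up to integers at a loss of a factor $1+\delta$.
4. If $\ell\cdot x>1+4\delta$, abandon the guess. Otherwise multiply each $q_i$ by $1+\delta a_i(x)/\omega$.

For a correct guess, an optimal bounded solution has $\ell$-length at most $1+\delta$. Thus $\ell\cdot x\le(1+\delta)^3\le1+4\delta$ in every iteration, with high probability, and the guess is not abandoned.

**The average solution.** Consider any guess that is not abandoned. In every iteration,
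$$a_e(x)\le k\le\omega\qquad\text{and}\qquad a_0(x)\le(1+4\delta)/\delta\le\omega.$$
Moreover,
$$\sum_iq_ia_i(x)\ \le\ Z\,(\ell\cdot x)\ \le\ (1+6\delta)\sum_iq_i.$$
The final total weight is therefore at most $(m+1)\exp(R\delta(1+6\delta)/\omega)$.

Let $\bar x$ be the average of the $R$ solutions. It satisfies all cut constraints. Since $\ln(1+u)\ge(1-\delta)u$ for $0\le u\le\delta$, the final value of $q_i$ is at least $\exp((1-\delta)R\delta\,a_i(\bar x)/\omega)$. Comparing the two bounds gives

$$a_i(\bar x)\ \le\ \frac{1+6\delta+\omega\ln(m+1)/(\delta R)}{1-\delta}\ \le\ \frac{1+7\delta}{1-\delta}\ \le\ 1+9\delta\qquad\text{for all }i.$$

Apply Lemma 5.5 with $\eta=9\delta$. This gives a feasible bounded solution of cost at most $(1+9\delta)\Lambda/(1-9k\delta)$. We output the cheapest solution over all guesses. For a correct guess the cost is at most

$$\frac{(1+9\delta)(1+\delta)}{1-9k\delta}\,\mathrm{LP}_1(E)\ \le\ (1+\varepsilon)\mathrm{LP}_1(E).$$

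**Complexity.** There are $\widetilde O(1/\delta)$ guesses and $\widetilde O(1/\delta^3)$ iterations per guess. Each iteration takes $\widetilde O((D+\sqrt n+t)/\delta^2)$ rounds, which gives the stated bound.

Finally, if $\mathrm{OPT}$ is the optimal SNDP cost, then $\mathrm{LP}_1(E)\le\mathrm{OPT}\le2\,\mathrm{LP}_1(E)$ by Fact 2.1. Twice the cost of the output therefore lies between $\mathrm{OPT}$ and $(2+2\varepsilon)\mathrm{OPT}$. ∎

## 6 Discussion

For SNDP with polylogarithmic requirements, and for SNDP with copies and arbitrary requirements, a ratio of $2+\varepsilon$ costs essentially no more rounds in the worst case than any finite ratio. Our algorithms use Jain's theorem only as a black box, so any better rounding of the cut LP improves them as well.

The main remaining question for few terminals is how to round the solution of Theorem 1.3 in $\mathrm{poly}(k)\cdot\widetilde O(D+\sqrt n+t)$ rounds. Its support can be too large to collect. Rounding on the skeleton does not suffice, because two selected skeleton paths may share an edge that is available only once.

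It would also be interesting to remove the factor $k$ from Theorem 1.1 for general requirements. Already for one pair, this means finding $k$ edge-disjoint paths in $\widetilde O(n)$ rounds. For spanning instances the $\widetilde\Omega(t)$ lower bound does not apply, and reaching ratio $2+\varepsilon$ for every $k$ in $\widetilde O(D+\sqrt n)$ rounds would need a rounding method that does not collect the solution.
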